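\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\F{{\mathbb F}}
\def\M{\mathsf{M}}
\def\T{\mathsf{T}}
\def\e{\mathbf{e}}
\def\one{\mathbf{1}}
\def\mand{\qquad\mbox{and}\qquad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Twisted sums of trace functions]{Twisted sums of trace functions via convolution with sieve weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the bounds of Korolev and Shparlinski for sums of a trace function modulo a prime $p$, twisted by the M\"obius function or by a generalised divisor function, over intervals of length at least $p^{1/2+\varepsilon}$. The proof does not sort the integers by their prime factors. We convolve the twisting function with Selberg weights, observe that this hardly changes the sum, and estimate the new sum trivially.
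\end{abstract}

\maketitle

\section{Background and motivation}

Let $p\ge 3$ be a prime and put $\e(z)=\exp(2\pi i z)$. By the work of Deligne, the normalised Kloosterman sums
$$
p^{-(s-1)/2}\sum_{\substack{x_1,\ldots,x_s\in\F_p^*\\ x_1\cdots x_s=n}}
\e\left(\frac{x_1+\cdots+x_s}{p}\right)
$$
are at most $s$ in absolute value. As functions of $n$, they are basic examples of {\it isotypic trace functions\/} modulo $p$, that is, trace functions of geometrically isotypic Fourier sheaves on the affine line over $\F_p$ which are pointwise pure of weight $0$; see~\cite[Section~1]{FKM}. We view such a function $\cK$ as a $p$-periodic function on the integers. It is called {\it non-exceptional\/} unless it is a constant multiple of the product of an additive and a multiplicative character modulo $p$.

We are interested in the sums
$$
\M_p(\cK,N)=\sum_{n\le N}\mu(n)\cK(n)
\mand
\T_{p,\nu}(\cK,N)=\sum_{n\le N}\tau_\nu(n)\cK(n),
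$$
where $\mu$ is the M\"obius function and $\tau_\nu(n)$ counts the ordered factorisations of $n$ into $\nu$ positive integers.

Fouvry, Kowalski and Michel~\cite[Theorem~1.7]{FKM} save a power of $p$ in $\M_p(\cK,N)$ when $N\ge p^{3/4+\varepsilon}$. They also record, in~\cite[Remark~1.9]{FKM}, an observation of Bourgain: the criterion of Bourgain, Sarnak and Ziegler~\cite{BSZ} gives $\M_p(\cK,N)=o(N)$ as soon as
\begin{equation}
\label{eq:range}
N\ge p^{1/2+\varepsilon}.
\end{equation}
Korolev and Shparlinski~\cite[Theorems~2.1 and~2.2]{KS} have obtained explicit logarithmic savings for both sums in the range~\eqref{eq:range}. These are the results which we reprove here.

The argument of~\cite{KS} goes back to Korolev~\cite{Kor}. The integers $n\le N$ are grouped by the number of their prime factors in an interval $(x,y]$. Those with no such factor are counted by a sieve. From the others one extracts a prime, and then removes repeated primes and a coprimality condition in order to reach a bilinear form. For $\tau_\nu$ one also needs a bound for smooth numbers and an inductive estimate for $\tau_\nu$ on integers without small prime factors. The grouping can be written compactly by means of Ramar\'e's identity, as Green~\cite{Green} does for bounded multiplicative functions, but the sifted integers and the coprimality condition still have to be treated. Savings of the same shape for other sums have been derived by Cafferata, Perelli and Zaccagnini~\cite{CPZ} from an extension of the criterion of~\cite{BSZ}.

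Our point is that no such decomposition is needed. The sieve weights, which are implicit in these arguments, already provide an exact bilinear form.

\section{Our approach and main results}

Throughout, the constants implied by $\ll$, $\gg$ and $O$ may depend on the conductor of $\cK$ and on the integers $\nu$ and $k$, but not on $\varepsilon$. The letter $\ell$ denotes a prime, $\varphi$ is the Euler function, and $*$ is Dirichlet convolution.

\begin{theorem}
\label{thm:M}
Let $\cK$ be a non-exceptional isotypic trace function modulo $p$. If $0<\varepsilon\le\log p$ and $N\ge p^{1/2+\varepsilon}$, then
$$
\M_p(\cK,N)\ll\varepsilon^{-1}N\frac{\log\log p}{\log p}.
$$
\end{theorem}

In~\cite{KS} the number $\varepsilon$ is fixed. The condition $\varepsilon\le\log p$ then excludes at most finitely many primes, for which there is nothing to prove.

\begin{theorem}
\label{thm:T}
Let $\cK$ be a non-exceptional isotypic trace function modulo $p$, let $\nu\ge2$ be an integer and put $c=1/(40\nu^2)$. If $0<\varepsilon\le1/2$ and
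$$
p^{1/2+\varepsilon}\le N\le\max\{p,\exp(p^c)\},
$$
then
$$
\T_{p,\nu}(\cK,N)\ll\varepsilon^{-\nu}N\frac{(\log\log p)^\nu}{\log p}.
$$
\end{theorem}

Any larger fixed $\varepsilon$ is covered by the case $\varepsilon=1/2$. No upper bound on $N$ is displayed in~\cite[Theorem~2.2]{KS}, but its proof is for $N\le p$, and the estimate is false without some such restriction; see Section~\ref{sec:comments}.

Both theorems are proved in the same way. Suppose that $\rho(1)=1$ and that the rest of the support of $\rho$ lies in $(x,y]$. For every arithmetic function $f$ we have
\begin{equation}
\label{eq:identity}
\begin{split}
\sum_{n\le N}f(n)\cK(n)
&=\sum_{n\le N}(f*\rho)(n)\cK(n)\\
&\qquad-\sum_{x<a\le y}\ \sum_{m\le N/a}\rho(a)f(m)\cK(am).
\end{split}
\end{equation}
The double sum is small by the Cauchy inequality. So it is enough to choose $\rho$ for which $|f*\rho|$ is small on average, and this task does not involve $\cK$. For $f=1$ it is exactly what the weights $\lambda$ of an upper bound sieve achieve. For $f=\mu$ we twist $\lambda$ by the Liouville function, and for $f=\tau_\nu$ we take the $\nu$-fold convolution of $\lambda$.

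The ingredients are classical. Multiplying by a short Dirichlet polynomial is the mollifier device from zero density estimates, which also underlies Vaughan's identity; see~\cite[Chapters~10 and~13]{IK}. The double sum is treated by the usual method, as in~\cite{FKM,KS}, and the weights are those of Selberg~\cite{Sel}. Our contribution is only to combine them through~\eqref{eq:identity}.

We quote three results: the bound of~\cite{FKM} for complete correlation sums, the Mertens formula for $\prod_{\ell\le Z}(1-1/\ell)$, and the elementary estimate
\begin{equation}
\label{eq:tau2}
\sum_{n\le Z}\tau_k(n)^2\ll Z(\log 2Z)^{k^2-1},\qquad Z\ge1.
\end{equation}
For the last two, see~\cite[Equations~(2.16) and~(1.80)]{IK}. Everything else, including the sieve, is proved below.

\section{Correlations of trace functions}

From now on $\cK$ is a non-exceptional isotypic trace function modulo $p$. It is bounded by its conductor, so $\cK(n)\ll1$. The only other property we use is the following consequence of Deligne's Riemann Hypothesis, due to Fouvry, Kowalski and Michel~\cite[Proposition~6.2 and Theorem~6.3]{FKM}, from which~\cite{KS} also starts. There is a set $\cE\subseteq\F_p^*$ with $\#\cE\ll1$ such that
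\begin{equation}
\label{eq:complete}
\sum_{n\in\F_p}\cK(n)\overline{\cK(tn)}\,\e(hn/p)\ll p^{1/2},
\qquad t\in\F_p^*\setminus\cE,\quad h\in\F_p.
\end{equation}

Let $a,b\in\F_p^*$ with $b/a\notin\cE$. By~\eqref{eq:complete}, the function $\cK(am)\overline{\cK(bm)}$ of $m$ is a linear combination of the characters $\e(hm/p)$, $|h|<p/2$, with coefficients $O(p^{-1/2})$. For $h\ne0$ the sum of such a character over any interval is $O(p/|h|)$. Hence
\begin{equation}
\label{eq:incomplete}
\sum_{m\le Z}\cK(am)\overline{\cK(bm)}\ll Zp^{-1/2}+p^{1/2}\log p,
\qquad Z>0.
\end{equation}

For $x\ge2$ and $y>1$, we call an arithmetic function $\rho$ {\it $(x,y)$-admissible\/} if $\rho(1)=1$ and every $a>1$ with $\rho(a)\ne0$ satisfies $x<a\le y$ and $p\nmid a$. We allow $y\le x$, in which case $\rho$ is supported at $1$.

\begin{lemma}
\label{lem:conv}
Let $\rho$ be $(x,y)$-admissible with $|\rho|\le\tau_k$ for an integer $k\ge2$, and let $N\ge y^2p^{1/2}$. Suppose that an arithmetic function $f$ and a number $A>0$ satisfy $\sum_{m\le Z}|f(m)|^2\le A^2Z$ for $1\le Z\le N$. Then
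$$
\sum_{n\le N}f(n)\cK(n)\ll\sum_{n\le N}|(f*\rho)(n)|
+AN\left(x^{-1/2}+p^{-1/4}\right)(\log py)^{k^2}.
$$
\end{lemma}

\begin{proof}
We only have to estimate the double sum in~\eqref{eq:identity}. It splits into $O(\log py)$ sums
$$
B=\sum_{m\le N/L}f(m)\sum_{\substack{a\in\cI\\ a\le N/m}}\rho(a)\cK(am),
$$
where $x\le L<y$ and $\cI$ is the set of integers in $(L,2L]$ not divisible by $p$. Put
$$
C(a,b)=\Biggl|\sum_{m\le N/\max\{a,b\}}\cK(am)\overline{\cK(bm)}\Biggr|=C(b,a).
$$
The Cauchy inequality and the bound $2|\rho(a)\rho(b)|\le|\rho(a)|^2+|\rho(b)|^2$ give
$$
|B|^2\le\frac{A^2N}{L}\sum_{a\in\cI}|\rho(a)|^2\sum_{b\in\cI}C(a,b).
$$
For each $a$ there are $O(1+L/p)$ values of $b\in\cI$ with $b/a\in\cE$ modulo $p$. We use the trivial bound for these and~\eqref{eq:incomplete} for the others. Since $Lp^{1/2}\le N/L\le N/x$, we obtain
\begin{align*}
\sum_{b\in\cI}C(a,b)
&\ll\left(1+\frac Lp\right)\frac NL+Np^{-1/2}+Lp^{1/2}\log p\\
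&\ll N\left(x^{-1}+p^{-1/2}\right)\log p.
\end{align*}
By~\eqref{eq:tau2}, it follows that $B\ll AN(x^{-1/2}+p^{-1/4})(\log py)^{k^2/2}$. This suffices, as $k^2/2+1\le k^2$.
\end{proof}

\section{Selberg weights}

The next lemma is the standard construction of Selberg~\cite{Sel}, applied to the primes $\ell>x$, $\ell\ne p$; compare~\cite[Chapter~6]{IK}. We include a proof for completeness, written with the orthogonal functions known as Selberg's pseudocharacters.

\begin{lemma}
\label{lem:Selberg}
Let $x\ge2$, $y>1$ and $\delta=\log x/\log y$. There is an $(x,y)$-admissible function $\lambda$ with $|\lambda|\le\tau_3$ such that $\vartheta=1*\lambda$ is non-negative and
\begin{align}
\sum_{n\le Z}\vartheta(n)&\ll\delta Z+y, && Z\ge1,\label{eq:mean}\\
\sum_{n\le Z}\frac{\vartheta(n)}{n}&\ll\delta\log Z, && Z\ge\max\{2,y\}.\label{eq:logmean}
\end{align}
\end{lemma}

\begin{proof}
Let $W=p\prod_{\ell\le x}\ell$ and let $\cR$ be the set of squarefree $r\le y^{1/2}$ coprime to $W$. For squarefree $r$, the sum of $1/n$ over all $n$ with the same prime divisors as $r$ equals $1/\varphi(r)$. So, by the Mertens formula,
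$$
G=\sum_{r\in\cR}\frac1{\varphi(r)}
\ge\sum_{\substack{n\le y^{1/2}\\ \gcd(n,W)=1}}\frac1n
\ge\frac{\varphi(W)}{W}\sum_{n\le y^{1/2}}\frac1n\gg\frac1\delta.
$$
Writing $\one_{\ell\mid n}$ for the indicator of $\ell\mid n$, we define
$$
\psi_r(n)=\prod_{\ell\mid r}\frac{1-\ell\,\one_{\ell\mid n}}{\ell-1}
\mand
\vartheta(n)=\Biggl(\frac1G\sum_{r\in\cR}\psi_r(n)\Biggr)^2.
$$
Over a period, the factor at $\ell$ has mean $0$ and mean square $1/(\ell-1)$. By the Chinese Remainder Theorem, the $\psi_r$ are orthogonal with mean squares $1/\varphi(r)$. Thus $\vartheta$ has mean value $1/G$.

Expanding the products, we get
$$
\vartheta(n)=\Biggl(\sum_{d\mid n}\xi_d\Biggr)^2,
\qquad\mbox{where}\qquad
\xi_d=\frac{\mu(d)d}{G}\sum_{s:\,ds\in\cR}\frac1{\varphi(ds)}.
$$
Here $\xi_1=1$, and $\xi_d=0$ for $d\notin\cR$. For $d\in\cR$, the identity $d/\varphi(d)=\sum_{t\mid d}1/\varphi(t)$ gives
$$
|\xi_d|=\frac1G\sum_{t\mid d}\ \sum_{s:\,ds\in\cR}\frac1{\varphi(ts)}\le1,
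$$
because the products $ts$ are distinct elements of $\cR$. Therefore $\vartheta=1*\lambda$, where
$$
\lambda(d)=\sum_{\lcm(a,b)=d}\xi_a\xi_b
$$
is $(x,y)$-admissible, $|\lambda|\le\tau_3$ and $\sum_d|\lambda(d)|\le y$. Moreover, $\sum_d\lambda(d)/d$ is the mean value of $\vartheta$, so it equals $1/G\ll\delta$.

Now~\eqref{eq:mean} follows from $\sum_{n\le Z}\vartheta(n)=\sum_d\lambda(d)\lfloor Z/d\rfloor$. For~\eqref{eq:logmean} we use $\vartheta\ge0$ to extend the summation to all $n$ with no prime divisor above $Z$. As $Z\ge y$, this gives
\[
\sum_{n\le Z}\frac{\vartheta(n)}n
\le\sum_d\frac{\lambda(d)}d\prod_{\ell\le Z}\left(1-\frac1\ell\right)^{-1}
\ll\delta\log Z.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:M}}
\label{sec:M}

Take $\lambda$, $\vartheta$ and $\delta$ from Lemma~\ref{lem:Selberg} with
$$
x=(\log p)^{40}\mand y=p^{\varepsilon/2},
$$
so that $N\ge y^2p^{1/2}$. Let $g$ be the Liouville function, that is, the completely multiplicative function with $g(\ell)=-1$ for all $\ell$, and put $\rho=g\lambda$. Then $g*\rho=g\vartheta$. Since $\mu(n)=\sum_{h^2m=n}\mu(h)g(m)$, we have
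$$
(\mu*\rho)(n)=\sum_{h^2m=n}\mu(h)g(m)\vartheta(m).
$$
Hence, by~\eqref{eq:mean},
$$
\sum_{n\le N}|(\mu*\rho)(n)|
\ll\sum_{h\le N^{1/2}}\left(\frac{\delta N}{h^2}+y\right)
\ll\delta N+Np^{-1/4}.
$$
As $\log py\ll(\log p)^2$, Lemma~\ref{lem:conv} with $f=\mu$, $A=1$ and $k=3$ yields
$$
\M_p(\cK,N)\ll\delta N+\frac{N}{(\log p)^2}
\ll\varepsilon^{-1}N\frac{\log\log p}{\log p},
$$
as required.

\section{Proof of Theorem~\ref{thm:T}}
\label{sec:T}

We may assume that $N\ge3$. Take $\lambda$, $\vartheta$ and $\delta$ from Lemma~\ref{lem:Selberg} with
$$
x=(\log N)^{20\nu^2}\mand y=N^{\varepsilon/(2\nu)},
$$
and put $\rho=\lambda*\cdots*\lambda$, with $\nu$ factors. Then $\rho$ is $(x,y^\nu)$-admissible, $|\rho|\le\tau_{3\nu}$, and
$$
\tau_\nu*\rho=\vartheta*\cdots*\vartheta\ge0.
$$
If $n_1\cdots n_\nu\le N$ and $n_1$ is the largest factor, then $Z=N/(n_2\cdots n_\nu)$ satisfies $Z\ge N^{1/\nu}\ge y^2$. Since $\delta y\gg1$, the bound~\eqref{eq:mean} is $O(\delta Z)$ for such $Z$. We sum over the largest factor first, and then apply~\eqref{eq:logmean}, to get
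$$
\sum_{n\le N}(\tau_\nu*\rho)(n)
\ll\delta N\Biggl(\sum_{n\le N}\frac{\vartheta(n)}n\Biggr)^{\nu-1}
\ll\delta^\nu N(\log N)^{\nu-1}.
$$

Since $(1/2+\varepsilon)(1-\varepsilon)\ge1/2$, we have $N\ge N^\varepsilon p^{1/2}=y^{2\nu}p^{1/2}$. Thus Lemma~\ref{lem:conv} applies to $f=\tau_\nu$, with $y^\nu$ in place of $y$, with $k=3\nu$ and, by~\eqref{eq:tau2}, with $A\ll(\log N)^{\nu^2-1}$. Our assumptions on $N$ give $p^{-1/4}\ll x^{-1/2}$ and $\log(py^\nu)\ll\log N$. Therefore
\begin{align*}
\T_{p,\nu}(\cK,N)
&\ll\delta^\nu N(\log N)^{\nu-1}+Nx^{-1/2}(\log N)^{10\nu^2-1}\\
&\ll\varepsilon^{-\nu}N\frac{(\log\log N)^\nu}{\log N}.
\end{align*}
The theorem follows, because $N\ge p^{1/2}$ and the function $(\log t)^\nu/t$ decreases for large $t$.

\section{Comments}
\label{sec:comments}

Some upper bound on $N$ is necessary in Theorem~\ref{thm:T}. The Legendre symbol $\cK(n)=\bigl(\frac{n+1}{p}\bigr)$ is a non-exceptional isotypic trace function of bounded conductor, and $\sum_{u,v\in\F_p}\cK(uv)=p$. Fix $p$ and let $N\to\infty$. The number of pairs of positive integers $(u,v)$ with $uv\le N$ in given residue classes modulo $p$ is asymptotic to $p^{-2}N\log N$. Hence $\T_{p,2}(\cK,N)\sim p^{-1}N\log N$, which is not $O(N)$.

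For $N\ge p$, the bound of Theorem~\ref{thm:M} is deduced in~\cite{KS} from~\cite[Theorem~1.7]{FKM}, which rests on the spectral theory of automorphic forms. Section~\ref{sec:M} treats all $N$ at once. In particular, both theorems hold for every bounded $p$-periodic function which satisfies~\eqref{eq:complete}.

Finally, let $f=g_1*\cdots*g_\nu$, where the $g_i$ are completely multiplicative and $|g_i|\le1$. With $\rho=(g_1\lambda)*\cdots*(g_\nu\lambda)$ we have $|f*\rho|\le\vartheta*\cdots*\vartheta$, so Section~\ref{sec:T} applies without change to $f$ in place of $\tau_\nu$. For $\nu=2$ this includes, by Deligne's bound, the normalised Hecke eigenvalues of a holomorphic newform. Earlier results for such coefficients can be found in~\cite{CPZ,JL}.

\end{document}
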